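\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\orb}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Artin--Schreier Root Stacks via Torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

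\maketitle

\begin{abstract}
We give a short proof of Kobin's theorem that a stacky curve with stabilizers $\Z/p\Z$ over a perfect field of characteristic $p$ is Zariski-locally an Artin--Schreier root stack, and is a fibre product of such stacks if its coarse space is $\P^{1}$. The proof constructs a $\Z/p\Z$-torsor on the stack itself and reads off the root stack data from its equation. The local and global statements become two cases of one theorem, which holds whenever the coarse space $X$ satisfies $H^{1}(X,\orb_{X}) = 0$.
\end{abstract}


\section{Introduction}
\label{sec:intro}

A tame stacky curve can be rebuilt from its coarse space by taking a root of each stacky point. In characteristic $p$, no such root produces a stabilizer $\Z/p\Z$. To describe these points, Kobin \cite{kob} introduced the {\it Artin--Schreier root stack} $\wp_{m}^{-1}((L,s,f)/X)$, building on ideas of Rydh and Kresch. It depends on an integer $m$ prime to $p$, a line bundle $L$ on $X$, and sections $s$ of $L$ and $f$ of $L^{\otimes m}$ with no common zero. The purpose of this article is to give a simpler proof of his structure theorems. We deduce all of them from the following statement.

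\begin{thm}[Theorem~\ref{thm:main}]
\label{thm:intro}
Let $\X$ be a stacky curve over a perfect field of characteristic $p > 0$ whose stacky points $x_{1},\ldots,x_{r}$ all have stabilizer $\Z/p\Z$. If the coarse space $X$ satisfies $H^{1}(X,\orb_{X}) = 0$, then $\X$ is the fibre product over $X$ of Artin--Schreier root stacks $\wp_{m_{i}}^{-1}((\orb_{X}(x_{i}),s_{i},f_{i})/X)$, where $m_{i}$ is the ramification jump at $x_{i}$.
\end{thm}

The hypothesis on $X$ holds for affine curves and for $\P^{1}$. These two cases give the three main results of \cite{kob}, namely Theorems 1.1--1.3 there, which are restated in its body as Theorems 6.16 and 6.18.

\begin{cor}[Kobin]
\label{cor:kobin}
Let $k$ be a perfect field of characteristic $p > 0$.
\begin{enumerate}[\quad (1)]
  \item Let $\X$ be a stacky curve over $k$ with coarse space $X$, and let $x$ be a point with stabilizer $\Z/p\Z$. Then $\X\times_{X}U\cong\wp_{m}^{-1}((L,s,f)/U)$ for some open neighborhood $U\subseteq X$ of $x$, some $m$ prime to $p$ and some triple $(L,s,f)$ on $U$.
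  \item A stacky curve over $k$ with coarse space $\P^{1}$, all of whose nontrivial stabilizers are $\Z/p\Z$, is a fibre product of stacks $\wp_{m}^{-1}((L,s,f)/\P^{1})$ with $m$ prime to $p$.
  \item Suppose $k$ is algebraically closed. Let $\varphi : Y\rightarrow X$ be a finite Galois cover of smooth curves with inertia group $\Z/p\Z$ at a point over $x\in X$. Then over some open neighborhood $U$ of $x$, the cover factors as $\varphi^{-1}(U)\rightarrow\wp_{m}^{-1}((L,s,f)/U)\rightarrow U$.
\end{enumerate}
\end{cor}

Part (3) is Zariski-local, where \cite{kob} asks only for \'{e}tale neighborhoods. Throughout, ``stabilizer $\Z/p\Z$'' refers to the constant group scheme (Definition~\ref{defn:point}), as in Kobin's own summary of the theorem in \cite[Sec.~1.1]{kob2}. If $k$ is algebraically closed or $p = 2$, this just means that the stabilizer has order $p$. In general a stabilizer of order $p$ can be a twisted form of $\Z/p\Z$, and then (1) and (2) are false (Example~\ref{ex:twisted}).

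Here is the idea of the proof. By Zariski gluing we may assume that there is one stacky point $x$. The obstruction to extending a character of its stabilizer to a $\Z/p\Z$-torsor on $\X$ lies in $H^{2}(X,\Z/p\Z)$, which vanishes. The torsor attached to a faithful character is an ordinary curve, so it has an equation $y^{p} - y = F$. Once $F$ is in standard form, its polar divisor is $mx$ with $p\nmid m$, and the required triple is $(\orb_{X}(x),1,F)$.

Section~\ref{sec:connections} compares this argument with earlier work. In Section~\ref{sec:stackycurves} we construct the torsor. In Section~\ref{sec:AS} we compute Artin--Schreier root stacks from their definition and prove Theorem~\ref{thm:intro} and Corollary~\ref{cor:kobin}. Section~\ref{sec:future} raises a question about larger stabilizers.


\section{Connections to Other Works}
\label{sec:connections}

The proof in \cite{kob} first describes the points of a root stack on normal test schemes (Rem.~6.10) and compares them with those of a quotient stack by building torsors from transition functions (Ex.~6.12). It then puts a cover into a formal normal form, spreads it out using Artin approximation and Harbater's results on $p$-covers \cite{harb} (Thm.~6.16), and compares the resulting stacks with $\X$ (Thm.~6.18). We need none of these steps, and we use only definitions from \cite{kob}. The saving comes from constructing the cover as a torsor over $\X$: there is nothing to spread out, and $\X$ is automatically its quotient. We know of no shorter proof in the later literature. The sequel \cite{kob2} extends the local theorem to $\Z/p^{n}\Z$ using stacky compactifications of Witt vector groups, while \cite{kzb} and \cite{cm} develop the theory in the direction of modular forms and group actions.

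The individual ingredients are known. Lemma~\ref{lem:stalk} is the degree one case of the description of higher direct images along a coarse map by group cohomology (cf.~\cite[Prop.~A.0.1]{acv}), and we prove it by the henselization argument behind \cite[Lem.~2.2.3]{av}. The Leray spectral sequence of the coarse map is a familiar tool for tame stacky curves, see e.g.~\cite{poma}. The extension of local $p$-covers to global ones goes back to Harbater \cite{harb} and Katz--Gabber \cite{katz}, and Bell \cite{bell} studies it over more general fields. The closest relative of Proposition~\ref{prop:quotient} is the result of Kumar and Parameswaran \cite{kp} that purely wild branch data on a projective curve over an algebraically closed field come from a cover. Lemma~\ref{lem:poles} is classical and goes back to Hasse \cite{has}. Our contribution is to combine these with a direct computation of the root stack (Lemma~\ref{lem:rootstack}) into a short proof of Kobin's theorems.


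\section{Stacky Curves}
\label{sec:stackycurves}

Fix a perfect field $k$ of characteristic $p > 0$ and write $G = \Z/p\Z$. Cohomology with coefficients in $G$ is \'{e}tale cohomology. A {\bf stacky curve} is a connected, smooth, separated Deligne--Mumford stack $\X$ of finite type and dimension one over $k$ that has a dense open subscheme. We use the following general facts.
\begin{itemize}
  \item There is a coarse moduli map $\pi : \X\rightarrow X$. It is proper and quasi-finite, is bijective on isomorphism classes of geometric points, and commutes with flat base change (Keel--Mori, see \cite[Thm.~11.1.2]{ols}). The space $X$ is a normal, hence smooth, connected curve.
  \item A Deligne--Mumford stack with trivial stabilizers is an algebraic space. An algebraic space that is proper and quasi-finite over a scheme is a scheme, finite over the base.
  \item The finite \'{e}tale covers of a connected Deligne--Mumford stack are classified by its fundamental group, as they are for schemes \cite{noo}.
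\end{itemize}

For a closed point $x\in X$ with residue field $\kappa$, choose a geometric point $\bar{x} : \Spec\bar{\kappa}\rightarrow X$ over $x$ and a lift $\xi\in\X(\bar{\kappa})$. The {\bf stabilizer} at $x$ is $G_{x} = \Aut(\xi)$, and $x$ is a {\bf stacky point} if $G_{x}\neq 1$. There are finitely many stacky points, and $\pi$ is an isomorphism away from them. For $\gamma\in\Gal(\bar{\kappa}/\kappa)$, any isomorphism $\gamma^{*}\xi\cong\xi$ gives an automorphism
$$
\Aut(\xi)\xrightarrow{\;\gamma^{*}\;}\Aut(\gamma^{*}\xi)\cong\Aut(\xi).
$$
When $G_{x}$ is abelian this does not depend on the isomorphism, so $\Gal(\bar{\kappa}/\kappa)$ acts on $G_{x}$.

\begin{defn}
\label{defn:point}
We say that $x$ {\bf has stabilizer $\Z/p\Z$} if $G_{x}\cong G$ with trivial Galois action.
\end{defn}

The first lemma lets us treat the stacky points one at a time.

\begin{lem}
\label{lem:glue}
Let $x_{1},\ldots,x_{r}$ be the stacky points of $\X$. Then $\X\cong\X_{1}\times_{X}\cdots\times_{X}\X_{r}$, where $\X_{i}$ is a stacky curve with coarse space $X$ that agrees with $\X$ near $x_{i}$ and has no other stacky point.
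\end{lem}

\begin{proof}
If $r = 0$, both sides are $X$. Otherwise the open sets $U_{i} = X\smallsetminus\{x_{j} : j\neq i\}$ cover $X$. Define $\X_{i}$ by gluing $\pi^{-1}(U_{i})$ to $X\smallsetminus\{x_{i}\}$ along their common open subscheme $U_{i}\smallsetminus\{x_{i}\}$. The identity over $U_{i}$ and the map $\pi$ over $X\smallsetminus\{x_{i}\}$ glue to a map $\X\rightarrow\X_{i}$. Over $U_{i}$, this map is an isomorphism and $\X_{j} = X$ for all $j\neq i$. So $\X\rightarrow\X_{1}\times_{X}\cdots\times_{X}\X_{r}$ is an isomorphism over every $U_{i}$.
\end{proof}

If $T\rightarrow\X$ is a $G$-torsor, then $G_{x}$ acts on the fibre of $T$ at $\xi$ through a character $\chi_{T} : G_{x}\rightarrow G$. The kernel of $\chi_{T}$ is the stabilizer of any point of $T$ over $\xi$. Locally on $X$, torsors and characters are the same thing.

\begin{lem}
\label{lem:stalk}
We have $\pi_{*}G = G$, and for each closed point $x$ the map $T\mapsto\chi_{T}$ is an isomorphism
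$$
(R^{1}\pi_{*}G)_{\bar{x}}\xrightarrow{\;\sim\;}\Hom(G_{x},G).
$$
It is Galois-equivariant when $G_{x}$ is abelian.
\end{lem}

\begin{proof}
Let $A$ be the strict henselization of $X$ at $\bar{x}$ and put $\X_{A} = \X\times_{X}\Spec A$. Since $G$-torsors are finitely presented, $(R^{i}\pi_{*}G)_{\bar{x}} = H^{i}(\X_{A},G)$ for $i = 0,1$.

Choose an affine scheme $V$ with an \'{e}tale surjection onto $\X$. Then $V\times_{X}\Spec A$ is separated and quasi-finite over the henselian ring $A$, with nonempty closed fibre. It therefore has an open subscheme $\Spec B$ with $B$ local and finite over $A$ \cite[18.5.11]{ega}. The ring $B$ is strictly henselian with residue field $\bar{\kappa}$. The \'{e}tale map $q : \Spec B\rightarrow\X_{A}$ is finite, because $\X_{A}$ is separated over $A$. It is surjective, because $\X_{A}$ is homeomorphic to $\Spec A$ and the image of $q$ is an open set containing the closed point. Hence $\X_{A}$ is connected, which gives $\pi_{*}G = G$.

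As $\Spec B$ is simply connected, $q$ is the universal cover, so $\pi_{1}(\X_{A},\xi)$ acts simply transitively on the fibre of $q$ at $\xi$. This fibre is the set of isomorphisms $q(b)\cong\xi$, where $b$ is the unique $\bar{\kappa}$-point of $\Spec B$ over $A$. Thus $G_{x}$ also acts simply transitively on it, and the natural map $G_{x}\rightarrow\pi_{1}(\X_{A},\xi)$ is an isomorphism. Therefore $H^{1}(\X_{A},G) = \Hom(G_{x},G)$.

Finally, pullback by a Galois automorphism $\gamma$ identifies the fibre of a torsor at a geometric point with its fibre at the conjugate point. This identification commutes with $G$ and is compatible with $\gamma^{*}$ on stabilizers, which proves equivariance.
\end{proof}

Let $K$ be the function field of $X$. For $F\in K$, let $G$ act on
$$
K_{F} = K[y]/(y^{p} - y - F)
$$
by translating $y$, and let $Y_{F}\rightarrow X$ be the normalization of $X$ in $K_{F}$. By Artin--Schreier theory, every $G$-torsor over $K$ is isomorphic to some $\Spec K_{F}$. Replacing $F$ with $F - (g^{p} - g)$ for $g\in K$ does not change this torsor, so it does not change $Y_{F}$ or its $G$-action.

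\begin{prop}
\label{prop:quotient}
Suppose every stacky point of $\X$ has stabilizer $\Z/p\Z$ and $H^{2}(X,G) = 0$. Then $\X\cong [Y_{F}/G]$ over $X$ for some $F\in K$.
\end{prop}

\begin{proof}
The sheaf $R^{1}\pi_{*}G$ is supported on the stacky points, so its group of global sections is the sum of the Galois invariants of its stalks there. By Lemma~\ref{lem:stalk} and the hypothesis, these stalks are the groups $\Hom(G_{x},G)$ with trivial Galois action. The Leray spectral sequence for $\pi$ thus gives an exact sequence
$$
H^{1}(\X,G)\longrightarrow\bigoplus_{x}\Hom(G_{x},G)\longrightarrow H^{2}(X,G) = 0.
$$
So there is a $G$-torsor $T\rightarrow\X$ whose character at every stacky point is injective, and $\X = [T/G]$.

The stack $T$ has trivial stabilizers and is proper and quasi-finite over $X$, so it is a scheme, finite over $X$. It is smooth of pure dimension one, being \'{e}tale over $\X$. Hence it is the normalization of $X$ in its generic fibre. That fibre is a $G$-torsor over $K$, so $T\cong Y_{F}$ equivariantly for some $F$.
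\end{proof}


\section{Artin--Schreier Root Stacks}
\label{sec:AS}

We begin by recalling the construction in \cite[Defs.~6.8 and 6.9]{kob}. Let $m\geq 1$ be prime to $p$, and let $\G_{m}\times\G_{a}$ act on $S = \A^{2}\smallsetminus\{0\}$ by
$$
(\lambda,\alpha)\cdot(u,v) = (\lambda u,\ \lambda^{m}(v + \alpha u^{m})).
$$
Put $P = \P(1,m) = [S/\G_{m}]$ and $Q = [P/\G_{a}] = [S/(\G_{m}\times\G_{a})]$. The map
$$
\psi : S\longrightarrow S,\qquad (u,v)\longmapsto (u^{p},\ v^{p} - vu^{m(p - 1)})
$$
is equivariant along the isogeny $(\lambda,\alpha)\mapsto(\lambda^{p},\alpha^{p} - \alpha)$. It induces maps $\Psi : P\rightarrow P$ and $\wp_{m} : Q\rightarrow Q$.

A {\bf triple} $(L,s,f)$ on $X$ consists of a line bundle $L$ and sections $s\in H^{0}(X,L)$ and $f\in H^{0}(X,L^{\otimes m})$ with no common zero. It determines a map $X\rightarrow P$, which lifts to the map $(s,f)$ into $S$ wherever $L$ is trivialized.

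\begin{defn}
The {\bf Artin--Schreier root stack} $\wp_{m}^{-1}((L,s,f)/X)$ is the normalization of the pullback of $\wp_{m}$ along $X\rightarrow P\rightarrow Q$.
\end{defn}

Because of the normalization, only the generic fibre of this pullback has to be computed exactly.

\begin{lem}
\label{lem:rootstack}
Let $(L,s,f)$ be a triple on a smooth connected curve $X$ with $s\neq 0$, and put $F = f/s^{m}\in K$. Then $\wp_{m}^{-1}((L,s,f)/X)\cong [Y_{F}/G]$ over $X$.
\end{lem}

\begin{proof}
The map $\alpha\mapsto\alpha^{p} - \alpha$ on $\G_{a}$ is faithfully flat with kernel $G$. So the pullback of $\wp_{m}$ along the $\G_{a}$-torsor $P\rightarrow Q$ is the map $[P/G]\rightarrow P$ induced by $\Psi$. The pullback to $X$ is therefore $[W/G]$, where $W = X\times_{P,\Psi}P$.

We claim that $W$ is a scheme, finite and flat over $X$. It suffices to check this for the pullback of $\Psi$ along the $\G_{m}$-torsor $S\rightarrow P$. As above, that pullback is the map $[S/\mu_{p}]\rightarrow S$ induced by $\psi$. Now $\mu_{p}$ acts freely on $S$, since its weights $1$ and $m$ are prime to $p$. Moreover $\psi_{*}\orb_{S}$ is free on the monomials $u^{i}v^{j}$ with $0\leq i,j < p$. So $[S/\mu_{p}]$ is the relative spectrum of $(\psi_{*}\orb_{S})^{\mu_{p}}$, which is free on those monomials with $p\mid i + mj$. This proves the claim.

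The open substack $\{u\neq 0\}$ of $P$ is its own preimage under $\Psi$. It is an affine line with coordinate $y = v/u^{m}$, on which $G$ acts by translation and $\Psi(y) = y^{p} - y$. The generic point of $X$ maps to the point $F$ of this line, so the generic fibre of $W$ is $\Spec K_{F}$. By the claim, the normalization of $W$ is $Y_{F}$. Normalization commutes with the \'{e}tale map $W\rightarrow [W/G]$, so the normalization of $[W/G]$ is $[Y_{F}/G]$.
\end{proof}

It remains to choose $F$ well. Recall that the {\it ramification jump} of a $G$-cover at a ramified point is $w(\sigma(z)/z - 1)$, where $w$ is the normalized valuation at that point, $z$ is a uniformizer and $\sigma$ generates $G$. The jump of a stacky curve is computed on an \'{e}tale chart, so for $[Y_{F}/G]$ it is the jump of $Y_{F}\rightarrow X$.

\begin{lem}
\label{lem:poles}
Let $X$ be a smooth connected curve over $k$ and let $F\in K$.
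\begin{enumerate}[\quad (a)]
  \item If $H^{1}(X,\orb_{X}) = 0$, there is $g\in K$ such that all poles of $F - (g^{p} - g)$ have order prime to $p$.
  \item If $F$ has a pole of order $m$ prime to $p$ at $x$, then $Y_{F}\rightarrow X$ is ramified over $x$, with jump $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $F$ has a pole of order $pn$ at $x$, with $n\geq 1$, and let $t$ be a uniformizer there. The residue field is perfect, so $t^{pn}F$ takes the value $c^{p}$ at $x$ for some $c$. The group $H^{1}(X,\orb_{X}((n - 1)x))$ is a quotient of $H^{1}(X,\orb_{X}) = 0$. Hence there is $g\in H^{0}(X,\orb_{X}(nx))$ such that $t^{n}g$ takes the value $c$ at $x$. Subtracting $g^{p} - g$ from $F$ lowers the order of the pole at $x$ and changes no other pole. Now use induction on the degree of the polar divisor.

(b) Let $w$ be the valuation at a point of $Y_{F}$ over $x$, and let $e\leq p$ be the ramification index. From $y^{p} - y = F$ we get $pw(y) = -em$, so $e = p$ and $w(y) = -m$. Take a uniformizer $t$ at $x$ and integers $a,b$ with $ap - bm = 1$. Then $z = t^{a}y^{b}$ is a uniformizer for $w$. If $\sigma(y) = y + 1$, then $\sigma(z)/z - 1 = (1 + y^{-1})^{b} - 1$, which has valuation $m$ because $p\nmid b$.
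\end{proof}

\begin{thm}
\label{thm:main}
Let $\X$ be a stacky curve over $k$ whose stacky points $x_{1},\ldots,x_{r}$ all have stabilizer $\Z/p\Z$, and suppose its coarse space $X$ satisfies $H^{1}(X,\orb_{X}) = 0$. Then there is an isomorphism over $X$
$$
\X\cong\wp_{m_{1}}^{-1}((\orb_{X}(x_{1}),s_{1},f_{1})/X)\times_{X}\cdots\times_{X}\wp_{m_{r}}^{-1}((\orb_{X}(x_{r}),s_{r},f_{r})/X).
$$
Here $m_{i}$ is prime to $p$ and equals the ramification jump at $x_{i}$, $s_{i}$ is the canonical section of $\orb_{X}(x_{i})$, and $f_{i}\in H^{0}(X,\orb_{X}(m_{i}x_{i}))$ does not vanish at $x_{i}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:glue}, we may assume that $\X$ has exactly one stacky point $x$. The Artin--Schreier sequence $0\rightarrow G\rightarrow\orb_{X}\rightarrow\orb_{X}\rightarrow 0$ gives an exact sequence
$$
H^{1}(X,\orb_{X})\longrightarrow H^{2}(X,G)\longrightarrow H^{2}(X,\orb_{X})
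$$
whose outer terms vanish. So $\X\cong [Y_{F}/G]$ by Proposition~\ref{prop:quotient}. By Lemma~\ref{lem:poles}(a), we may assume that all poles of $F$ have order prime to $p$.

The composite $Y_{F}\rightarrow\X\rightarrow X$ is \'{e}tale away from $x$, so by Lemma~\ref{lem:poles}(b), $F$ has no pole away from $x$. It does have a pole at $x$, since otherwise $Y_{F}\rightarrow X$ would be a $G$-torsor and $\X$ would equal $X$. Thus the polar divisor of $F$ is $mx$, where $m$ is prime to $p$ and is the ramification jump. Let $s$ be the section $1$ of $\orb_{X}(x)$ and let $f$ be the section $F$ of $\orb_{X}(mx)$. The first vanishes only at $x$, and the second does not vanish there. Since $f/s^{m} = F$, Lemma~\ref{lem:rootstack} gives
$$
\X\cong [Y_{F}/G]\cong\wp_{m}^{-1}((\orb_{X}(x),s,f)/X),
$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kobin}]
For (1), choose an affine open neighborhood $U$ of $x$ containing no other stacky point, and apply Theorem~\ref{thm:main} to $\X\times_{X}U$. Part (2) is the case $X = \P^{1}$ of the theorem. For (3), let $\Gamma$ be the Galois group of $\varphi$. Then $\varphi$ factors through the stacky curve $[Y/\Gamma]$, which has coarse space $X$ and whose stabilizer at $x$ is the inertia group $\Z/p\Z$. Now apply (1).
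\end{proof}

We close this section by examining the two hypotheses of Theorem~\ref{thm:main}.

\begin{ex}
\label{ex:twisted}
The condition on the Galois action in Definition~\ref{defn:point} is necessary. The first two paragraphs of the proof of Lemma~\ref{lem:rootstack} apply to any triple, and they show that an Artin--Schreier root stack over a curve is the quotient of a scheme by $G$. Its stabilizers therefore embed in the constant group $G$.

The condition is not automatic. Take $k = \F_{p}$ with $p$ odd, and let $H\subset\G_{a}$ be the kernel of $\alpha\mapsto\alpha^{p} + \alpha$. This group scheme is \'{e}tale of order $p$, and it is not constant because $H(k) = 0$. It acts on $\P^{1}$ by translation, freely on $\A^{1}$ and fixing $\infty$. So $[\P^{1}/H]$ is a stacky curve with coarse space $\P^{1}$ and a single stacky point, whose stabilizer group scheme is $H$. This point has order $p$, but none of its open neighborhoods is an Artin--Schreier root stack over a curve.
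\end{ex}

\begin{rem}
The hypothesis $H^{1}(X,\orb_{X}) = 0$ cannot be dropped from Theorem~\ref{thm:main}. As observed in \cite[Ex.~6.21]{kob}, every section of $\orb_{X}(x)$ vanishes at $x$ when $x$ is a rational point of an elliptic curve, which rules out jump $1$. Over an algebraically closed field, however, this obstruction concerns only the shape of the triple. In that case Frobenius minus the identity is surjective on the finite-dimensional vector space $H^{1}(X,\orb_{X})$, so $H^{2}(X,G) = 0$ for every curve $X$. If all nontrivial stabilizers of $\X$ have order $p$, then Proposition~\ref{prop:quotient} and Lemma~\ref{lem:rootstack} give
$$
\X\cong [Y_{F}/G]\cong\wp_{1}^{-1}((\orb_{X}(D),1,F)/X),
$$
where $D$ is the polar divisor of $F$. So $\X$ is a single global Artin--Schreier root stack in every genus. The price is that $D$ may be nonreduced or contain nonstacky points, and the subscript no longer records the jump.
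\end{rem}


\section{Future Directions}
\label{sec:future}

The construction of the torsor in Proposition~\ref{prop:quotient} works unchanged with $\Z/p^{n}\Z$ in place of $G$, and $H^{2}(X,G) = 0$ implies $H^{2}(X,\Z/p^{n}\Z) = 0$ by induction on $n$. So when $H^{1}(X,\orb_{X}) = 0$, a stacky curve whose stabilizers are constant and cyclic of order dividing $p^{n}$ is the quotient of a smooth, possibly disconnected, curve by $\Z/p^{n}\Z$. We have not carried out the analogues of Lemmas~\ref{lem:rootstack} and~\ref{lem:poles} for Witt vectors.

\begin{question}
Does this method give an equally short proof of the structure theorem for Artin--Schreier--Witt root stacks in \cite{kob2}, together with a global form over $\P^{1}$?
\end{question}


\end{document}
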